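\documentclass[11pt,onecolumn,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem,array,cite}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Multichannel Sparse Blind Deconvolution from a Subsampled Spectrum: Efficient Recovery\\ and a Matching Computational Barrier}
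\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a filter $f\in\bbR^n$ and $N$ random channels $x_i$, each with about $s$ nonzero entries, when the convolutions $x_i\circledast f$ are seen at only $m$ random frequencies. The filter need not be invertible, and its nonzero gains are arbitrary. For any $m\ge n^{\Omega(1)}$, we give a polynomial-time algorithm that finds the gains on the observed frequencies, and then recovers the channels up to the compressed sensing limit $s=m/\mathrm{polylog}(n)$. Below the square root of $m$ in sparsity, it uses polylogarithmically many channels. Above it, the algorithm uses
\[
N_r=\frac nm\Bigl(\frac{s^2}{m}\Bigr)^{r/2-1}
\]
channels up to logarithmic factors, where $r\ge3$ is the first order with a nonzero cumulant for which $m^{r/2}$ exceeds $n$. We prove that polynomials of degree $n^{\Omega(1)}$ fail when $N$ is polynomially smaller than $N_r$. The barrier is computational: in the noiseless Bernoulli-Gaussian model, $O(\log n)$ channels already determine the solution.
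\end{abstract}

\section{Introduction}

Multichannel sparse blind deconvolution (MSBD) is the task of finding a filter $f\in\bbR^n$ and sparse channels $x_1,\dots,x_N$ from the circular convolutions $x_i\circledast f$. Its algorithmic theory rests on the inverse filter: one searches for a vector whose convolution with every observation is sparse. Li and Bresler \cite{li2019} proved that manifold gradient descent finds this vector, and they closed their paper by pointing to subsampled measurements as an open direction. When part of the spectrum is missing, no inverse filter exists. This is common in practice.

\textbf{Interferometry and sensor arrays:} Each sensor records one Fourier coefficient of a sparse scene, multiplied by an unknown complex gain. There are far fewer sensors than resolution cells.

\textbf{Sub-Nyquist radar and ultrasound:} The receivers acquire a few Fourier coefficients of the echoes, and the transmitted pulse is distorted in an unknown way \cite{mulleti2020}.

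For a full spectrum and an invertible filter, the guarantee of \cite{li2019} needs about $n^9$ channels. Qu, Li and Zhu \cite{qu2019} lowered this to $n^5$, and Shi and Chi \cite{shi2021} to $n^{4.5}$. All three bounds grow with the condition number of $f$. The linear program of Wang and Chi \cite{wang2016} uses about $n$ channels, but needs $s\lesssim\sqrt n$ and a filter with a dominant entry. Recent work treats channels with a common support, again for invertible $f$ \cite{wang2026}. On the basis of experiments, the authors of \cite{qu2019} suggested that $\mathrm{polylog}(n)$ channels might be enough.

Much less is known for $m<n$ frequencies. Mulleti, Lee and Eldar \cite{mulleti2020} showed that $2s^2$ frequencies from two coprime channels determine the solution, without a guaranteed efficient algorithm. Convex programs and message passing for blind calibration have been studied in \cite{gribonval2012,bilen2014,schulke2013}, and the guarantees of \cite{li2018bgpc} concern Gaussian sensing matrices. One can also view the problem as overcomplete dictionary learning. The algorithms for that problem \cite{arora2014,ma2016,novikov2023} ignore the shift structure, and do not determine how many channels are needed. For square mixing matrices without shift structure, a sharp computational threshold of $n^2$ samples is known in independent component analysis \cite{auddy2025}.

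This paper determines the number of channels for randomly subsampled MSBD. For an integer $r\ge3$, define
\begin{equation}\label{eq:Nr}
N_r\coloneqq\frac{ns^{r-2}}{m^{r/2}}=\frac nm\Bigl(\frac{s^2}{m}\Bigr)^{r/2-1}.
\end{equation}
Theorem \ref{thm:main} shows that $(1+N_r)\,\mathrm{polylog}(n)$ channels suffice in polynomial time, for every $r$ such that $m^{r/2}\ge n\,\mathrm{polylog}(n)$ and the $r$-th cumulant of the channel entries is nondegenerate. Theorem \ref{thm:lower} shows that no low-degree polynomial improves on the best such $r$ by a power of $n$. The two results give the following picture, in which we suppress logarithmic factors.
\begin{enumerate}
\item[$\circ$] \emph{A jump at $s=\sqrt m$.} Polynomially below this sparsity, $\mathrm{polylog}(n)$ channels suffice. Polynomially above it, low-degree methods need more than $n/m$.
\item[$\circ$] \emph{A staircase in $m$.} At the compressed sensing limit $s\approx m$, with symmetric amplitudes, the threshold is $n$ for all $m\gg n^{1/2}$. It is $nm$ for $n^{1/3}\ll m\ll n^{1/2}$, then $nm^2$ for $n^{1/4}\ll m\ll n^{1/3}$, and so on.
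\item[$\circ$] \emph{Nonnegative amplitudes help.} They allow odd $r$. Even without subsampling, binary channels of constant density are recovered exactly from $\sqrt n$ channels, whereas the threshold for symmetric amplitudes is $n$.
\end{enumerate}
In particular, the polylogarithmic sample complexity suggested in \cite{qu2019} cannot be attained by low-degree polynomials in the model of that paper. Table \ref{tab:compare} compares the guarantees.

\begin{table}[t]
\caption{Guarantees for MSBD, up to logarithmic factors}
\label{tab:compare}
\centering
\begin{tabular}{|c||c|c|c|}
\hline
& \cite{li2019}, \cite{qu2019}, \cite{shi2021} & \cite{mulleti2020} & This paper\\
\hline\hline
Filter & Invertible & Nonzero where observed & Nonzero where observed\\
\hline
Frequencies & $n$ & $s^2$ & $\max\{s,n^{2/r}\}$\\
\hline
Channels & $n^9$, $n^5$, $n^{4.5}$ & $2$ & $1+N_r$\\
\hline
Polynomial time & Yes & Not shown & Yes\\
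\hline
Computational lower bound & No & No & Matching, low-degree\\
\hline
\end{tabular}
\end{table}

Our algorithm estimates closure phases, the shift-invariant products of gain phases used in interferometry \cite{jennison1958} and in deconvolution by higher-order statistics \cite{lii1982,shalvi1990}. There are too few channels to estimate a long closure phase by its sample moment. We instead sum products of short moments over all embeddings of a fixed $r$-regular graph of logarithmic size. Graph sums of this kind go back to Hopkins and Steurer \cite{hopkins2017} and to tensor network methods \cite{moitra2019,kunisky2024}. The new ingredient is a graph for which two connectivity inequalities control the variance for all $(m,s,r)$ at once. The lower bound starts from the cumulant method of Schramm and Wein \cite{schramm2022}. Applied directly, that method breaks down because some short closure phases are easy to estimate. We factor these out by a local closure argument, in the spirit of sum-of-squares lower bounds for parity \cite{grigoriev2001,schoenebeck2008}.

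Section \ref{sec:problem} sets up the model. Section \ref{sec:upper} gives the algorithm and its guarantee, Section \ref{sec:lower} gives the barrier, and Section \ref{sec:conclusion} lists what remains open. The lemmas are proved in the appendices.

We write $[N]=\{1,\dots,N\}$, and index signals and frequencies by $\bbZ_n$. With $\omega=e^{2\pi\sqrt{-1}/n}$, the DFT is $\hat x(k)=\sum_t x(t)\omega^{-kt}$. The shift is $\calS_tx(u)=x(u-t)$, and $\odot$ is the entrywise product. The constants $C,c>0$ may change from line to line, and depend only on quantities declared to be fixed. Throughout, $n$ is sufficiently large. Running times count arithmetic operations.

\section{MSBD with a Subsampled Spectrum}\label{sec:problem}

\subsection{Problem Statement}

We observe
\begin{equation}\label{eq:model}
y_i(k)=\hat f(k)\,\hat w_i(k),\qquad k\in\Omega,\ i\in[N],\qquad w_i=x_i+\tau\sqrt\theta\,z_i .
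\end{equation}
The $z_i$ are independent standard Gaussian vectors, and $\tau\in[0,1]$ is the noise level relative to the signal. The noiseless problem is $\tau=0$. We assume the following.
\begin{itemize}[leftmargin=11mm]
\item[(A1)] The entries of the $x_i$ are independent. Each is $0$ with probability $1-\theta$, and is otherwise a copy of a fixed subgaussian variable $A$ with $\bbE A^2=1$. Here $1/n\le\theta\le1/3$, and $s\coloneqq n\theta$.
\item[(A2)] The set $\Omega$ is a uniformly random $m$-subset of $\bbZ_n$, independent of the channels and the noise.
\item[(A3)] The filter $f\in\bbR^n$ satisfies $\hat f(k)\ne0$ for $k\in\Omega$. It is otherwise arbitrary, and may depend on $\Omega$.
\end{itemize}
The model of \cite{li2019} is the case $m=n$, $\tau=0$, with Rademacher $A$. The data say nothing about $\hat f$ outside $\Omega\cup-\Omega$, and cannot resolve a common shift. We also allow a common sign. The scale is fixed by the variance of the entries of $w_i$, which we take as known. Since all signals are real, $y_i(-k)=\overline{y_i(k)}$ is also available. We put $\Gamma\coloneqq(\Omega\cup-\Omega)\setminus\{0\}$.

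\subsection{Closure Phases}

Let $\kappa_j$ be the $j$-th cumulant of an entry of $w_i$, divided by $\theta$. The formula for cumulants in terms of moments gives
\[
|\kappa_j|\le(Cj)^{2j},\qquad \tfrac23\le\kappa_2\le2,\qquad \kappa_j=\bbE A^j+O_j(\theta)\quad(j\ge3).
\]
For Rademacher $A$ we have $\kappa_4=1-3\theta$, and for $A\equiv1$ we have $\kappa_3=(1-\theta)(1-2\theta)$. For symmetric $A$, all odd cumulants vanish. Set $\xi_i(k)\coloneqq\hat w_i(k)/\sqrt s$. By multilinearity and independence, the joint cumulant of $\xi_i(k_1),\dots,\xi_i(k_j)$ is
\begin{equation}\label{eq:cumulant}
\lambda_j\,\mathbf 1\{k_1+\dots+k_j=0\},\qquad \lambda_j\coloneqq\kappa_js^{1-j/2}.
\end{equation}
Let $\phi(k)=\hat f(k)/|\hat f(k)|$. For even $L$, let $\calT_L$ be the set of tuples $b\in\Gamma^L$ with sum zero. The \emph{closure phase} of $b\in\calT_L$ is
\[
\Phi_b\coloneqq\phi(b_1)\cdots\phi(b_L).
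\]
It does not change when $f$ is shifted or negated. Any method that finds $\hat f$ on $\Omega$ therefore finds all the closure phases. Lemma \ref{lem:integrate} below is a stable converse.

\section{Efficient Recovery}\label{sec:upper}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Fix $r\ge3$ and $c_0>0$. Suppose that (A1)--(A3) hold and $|\kappa_r|\ge c_0$. Let $0<\epsilon<1/2$ and $\Lambda=\epsilon^{-1}\log n$. If
\begin{equation}\label{eq:conditions}
m\ge C\Lambda^3n^{2/r}\qquad\text{and}\qquad N\ge C\Lambda^{3r}(1+N_r),
\end{equation}
then Algorithm \ref{alg:main} runs in time $n^{O(r^2)}$. With probability at least $1-1/n$, its output satisfies
\begin{equation}\label{eq:accuracy}
\max_{k\in\Gamma}\ \biggl|\frac{\tilde f(k)}{\pm\,\omega^{kt}\hat f(k)}-1\biggr|\le\epsilon
\end{equation}
for one sign and one shift $t\in\bbZ_n$.
\end{theorem}

The bound does not involve the condition number of $f$. It also does not require $s\le m$, so the gains can be found even when the channels cannot. The channels can be found under the usual conditions of compressed sensing.

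\begin{corollary}\label{cor:channels}
In the setting of Theorem \ref{thm:main}, let $\tau=0$ and $N\le n^{O(1)}$. The following hold in polynomial time with probability $1-O(1/n)$.
\begin{enumerate}
\item[(a)] If $m\ge Cs\log^5n$, one obtains $\tilde x_i$ with $\norm{\tilde x_i\mp\calS_tx_i}\le C\epsilon\norm{x_i}$ for all $i$.
\item[(b)] Suppose that $A$ takes values in $\{-1,1\}$, with any bias, and that $\epsilon=c/\log n$. If $m\ge Cs\log n$ or $m=n$, one recovers all the channels, and $\hat f$ on $\Omega$, exactly up to a common sign and shift.
\end{enumerate}
\end{corollary}

\subsection{The Algorithm}

A \emph{tube} with $\ell$ levels is the following $r$-regular graph. Two \emph{poles} are joined by $r$ internally disjoint paths, called \emph{rails}, each with $\ell$ internal vertices. Level $j$ consists of the $j$-th internal vertex of every rail, together with $r-2$ further vertices called \emph{hubs}. Each hub is joined to the $r$ rail vertices of its level.

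Let $L=6r$ and $\ell_0=\lceil L\log_2n\rceil$. Take a tube with $(\ell_0+1)L/2$ levels. In each level whose index is a multiple of $\ell_0+1$, cut one edge at a hub, leaving two dangling half-edges called \emph{legs}. The result is a graph $H=(V,E)$ with $L$ legs and with $r$ half-edges at every vertex. Both $|V|$ and $|E|$ are $O(\log n)$, and $|V|$ is even. Orient the edges arbitrarily.

Fix a zero-sum tuple $b$ of $L$ nonzero frequencies. An assignment $k\in\bbZ_n^E$ gives the values $k_e$ and $-k_e$ to the two halves of the edge $e$, and the values $b_1,\dots,b_L$ to the legs. We write $k_h$ for the value of the half-edge $h$. The assignment is a \emph{flow} if the values at every vertex sum to zero. A flow is \emph{proper} if no nonempty proper subset of the half-edges at a vertex has sum zero. Since $H$ is connected, there are $n^{|E|-|V|+1}$ flows.

Give each edge $e$ its own list $k_{e,1},\dots,k_{e,M}$ of observed frequencies, and give each vertex $v$ its own batch $\calI_v$ of $B$ channels. An index vector $j\in[M]^E$ selects the assignment $k^j=(k_{e,j_e})_{e\in E}$. For normalized data $\tilde y_i$, define
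\begin{equation}\label{eq:T}
T_b\coloneqq\frac{n^{|V|-1}}{M^{|E|}}\sum_{j\in[M]^E}\mathbf 1\{k^j\text{ is a proper flow}\}\prod_{v\in V}\biggl(\frac1B\sum_{i\in\calI_v}\ \prod_{h\text{ at }v}\tilde y_i(k^j_h)\biggr).
\end{equation}
The unknown phases on the two halves of an edge cancel, so only the phases on the legs survive. Each level involves at most $r^2$ edges. Summing level by level therefore computes $T_b$ in $O(M^{r^2}B\log n)$ operations.

The lists are drawn so that their entries are independent and uniform on $\bbZ_n$. To do this, put $\Omega$ in random order. When $u$ distinct values have been drawn, repeat a uniformly chosen one of them with probability $u/n$, and otherwise take the next element of $\Omega$. By (A2), this yields $m$ independent uniform frequencies, all in $\Omega$.

\begin{algorithm}[ht]
\caption{Calibration by Tube Sums}
\label{alg:main}
\begin{algorithmic}[1]
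\STATE Set $J=\lceil C_1\log n\rceil$, $M=\lfloor m/(J|E|)\rfloor$, $B=\lfloor N/(J(|V|+1))\rfloor$ and $\eta=\epsilon/40$. Use only as many channels as \eqref{eq:conditions} requires, and split them into disjoint batches of size $B$.
\STATE For $k\in\Gamma$, let $a(k)^2$ be the median, over $J$ batches, of the batch average of $|y_i(k)|^2/(s\kappa_2)$. Put $\tilde y_i(k)=y_i(k)/(\sqrt s\,a(k))$.
\STATE To estimate $\Phi_b$, compute $J$ copies of $T_b/|T_b|$ from disjoint lists and from the other batches. Return a copy that is within $2\eta$ of more than half of the copies.
\STATE Apply Lemma \ref{lem:integrate} to these estimates to obtain phases $\tilde\phi(k)$. Output $\tilde f(k)=a(k)\tilde\phi(k)$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of the Main Result}

The proof has three parts: the connectivity of $H$, the variance of $T_b$, and the passage from closure phases to phases.

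\textbf{Connectivity of $H$.} To \emph{split} a vertex into $p$ pieces means to partition its half-edges into $p$ nonempty groups and make each group a separate vertex.

\begin{lemma}\label{lem:graph}
Split each vertex $v$ in a set $W\subseteq V$ into $p_v\ge1$ pieces, and delete a set $F\subseteq E$ of edges. Let $X+1$ be the number of components that result, and let $P=\sum_{v\in W}(p_v-1)$. Then
\begin{equation}\label{eq:graph}
X\le\frac2r|F|+P+\Delta\qquad\text{and}\qquad X\le|F|+\frac{P+|W|}2+\Delta,
\end{equation}
where $\Delta=0$ if $|F|+|W|<\ell_0$, and $\Delta=L/2$ otherwise.
\end{lemma}

\textbf{Variance of $T_b$.} Let $g$ be a fixed real function on $\bbZ_n\setminus\{0\}$. Let $T_b^\circ$ be the sum \eqref{eq:T} with $g(k)\xi_i(k)$ in place of $\tilde y_i(k)$. It is defined whether or not the entries of $b$ are observed.

\begin{lemma}\label{lem:variance}
Suppose that $|g-1|\le\zeta\le c/\log n$ and $M\le n$, and that
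\begin{equation}\label{eq:MB}
\zeta M\ge n^{2/r},\qquad \zeta B\ge\max\bigl\{1,\ ns^{r-2}(\zeta M)^{-r/2}\bigr\}.
\end{equation}
Then every zero-sum $b\in(\bbZ_n\setminus\{0\})^L$ satisfies
\[
\bbE\bigl|\lambda_r^{-|V|}T_b^\circ-1\bigr|^2\le C\zeta\log n ,
\]
where the expectation is over the lists and the batches.
\end{lemma}

\textbf{From closure phases to phases.} We measure angles in $\bbR/\bbZ$.

\begin{lemma}\label{lem:integrate}
Suppose that every element of $\bbZ_n$ is a sum of $2r$ elements of $\Gamma$. Suppose also that the angle of any $\Phi_b$, $b\in\calT_{6r}$, can be queried with error at most $\eta<1/12$. Then $O(n^2)$ queries and polynomial time yield phases $\tilde\phi(k)$, $k\in\Gamma$, that are all within angle $3\eta$ of $\pm\omega^{kt}\phi(k)$ for one sign and one $t$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $\zeta=c_1\epsilon^2/\log n$, with $c_1$ small. We have $\zeta M\ge cm/\Lambda^3$, $\zeta^{-1}\le C\Lambda^2$ and $B\ge cN/\log^2n$. So \eqref{eq:conditions}, with a large constant, implies \eqref{eq:MB} and $B\ge C\zeta^{-2}$.

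The ratio $g(k)=|\hat f(k)|/a(k)$ depends only on the variables $\xi_i(k)$ of the batches in Step 2. The same formula defines it for all $k\ne0$. By \eqref{eq:cumulant}, $\bbE|\xi_i(k)|^2=\kappa_2$ and $\bbE|\xi_i(k)|^4\le C$. By Chebyshev's inequality, each batch average has relative error at most $\zeta$ with probability at least $0.9$. Taking medians gives $|g-1|\le\zeta$ everywhere, with probability at least $1-n^{-2}$. Condition on these batches.

Since $\tilde y_i(k)=\phi(k)g(k)\xi_i(k)$, we have $T_b=\Phi_bT_b^\circ$ for $b\in\calT_L$. Also $\lambda_r^{|V|}>0$, because $|V|$ is even. By Lemma \ref{lem:variance}, each copy of $T_b^\circ/|T_b^\circ|$ is within $\eta$ of $1$ with probability at least $0.9$. The $J$ copies are independent. For large $C_1$, a union bound shows that with probability at least $1-n^{-2}$ a majority of the copies are this accurate, simultaneously for all of the at most $n^L$ zero-sum tuples. Step 3 then returns a value within $3\eta$ of $\Phi_b$, so its angular error is at most $\eta$.

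Hoeffding's inequality for sampling without replacement gives, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:fourier}
\max_{t\ne0}\Bigl|\sum_{k\in\Omega}\omega^{kt}\Bigr|\le C\sqrt{m\log n}.
\end{equation}
By Fourier inversion, each $d\in\bbZ_n$ then has at least $(m-1)^{2r}/n-(Cm\log n)^r>0$ representations as a sum of $2r$ elements of $\Omega\setminus\{0\}$. Lemma \ref{lem:integrate} applies. The output has phase error at most $6\pi\eta<\epsilon/2$ radians and relative magnitude error at most $2\zeta$, which proves \eqref{eq:accuracy}. The running time follows from the cost of \eqref{eq:T}.
\end{IEEEproof}

\section{Computational Barrier}\label{sec:lower}

\subsection{Main Result}

For the lower bound we use a random all-pass filter. The gains $\hat f(k)$, $0<k<n/2$, are independent and uniform on the unit circle. We set $\hat f(0)=1$, and $\hat f(n/2)=1$ if $n$ is even. Given $\Omega$ and $b\in\calT_L$, define
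\[
\Corr_D(b)\coloneqq\sup_p\frac{|\bbE[p(y)\overline{\Phi_b}]|}{\sqrt{\bbE|p(y)|^2}} .
\]
The supremum is over polynomials of degree at most $D$ in the observations and their conjugates. They may depend on $\Omega$ and $b$. The least mean squared error of such a polynomial as an estimator of $\Phi_b$ is $1-\Corr_D(b)^2$, and the estimator $0$ has error $1$.

\begin{theorem}\label{thm:lower}
Fix $\mu\in(0,1]$, $\gamma>0$, an even $L>2/\mu$, and $r\ge3$. Let $m=\lceil n^\mu\rceil$, and suppose that $\kappa_j=0$ for all integers $j$ with $\max\{3,2/\mu\}\le j<r$. There is $\delta>0$ such that the following holds. Assume (A1), (A2), and
\[
s\ge n^\gamma\sqrt m,\qquad N\le n^{-\gamma}N_r .
\]
Assume also that either $\tau\ge n^{-\delta}$, or $\tau=0$ and $A$ is standard Gaussian. Then, with probability at least $1-n^{-\delta}$ over $\Omega$,
\[
\frac1{|\calT_L|}\sum_{b\in\calT_L}\Corr_D(b)^2\le n^{-\delta}\qquad\text{for }D=\lfloor n^\delta\rfloor.
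\]
\end{theorem}

The condition on the cumulants is vacuous for $r=\max\{3,\lceil2/\mu\rceil\}$. For symmetric $A$, it still holds after this value is rounded up to an even integer. For comparison, the statistic $T_b$ has degree $O(\log n)$ in the normalized data. Combining the two theorems gives the threshold.

\begin{corollary}\label{cor:threshold}
Let $m=\lceil n^\mu\rceil$ and $s=n^\sigma$, with fixed $0<\mu\le1$ and $0\le\sigma<1$. Let $A$ be symmetric or nonnegative. Let $r$ be the least integer with $r\ge3$ and $r\mu\ge2$, required to be even in the symmetric case.
\begin{enumerate}
\item[(a)] If $\sigma<\mu/2$, then $\mathrm{polylog}(n)$ channels suffice for \eqref{eq:accuracy} in polynomial time, with $\epsilon=1/\mathrm{polylog}(n)$.
\item[(b)] If $\sigma>\mu/2$ and $r\mu\ne2$, then $N_r\,\mathrm{polylog}(n)$ channels suffice. With $n^{-\gamma}N_r$ channels, for any fixed $\gamma>0$, polynomials of degree $n^{\Omega(1)}$ fail in the sense of Theorem \ref{thm:lower}.
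\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Since $\theta\to0$, we have $\kappa_j\to\bbE A^j$. The limit is positive for even $j$, and for all $j$ if $A\ge0$. For (a), apply Theorem \ref{thm:main} with an even order so large that $N_r\le1$ and $r\mu>2$. For (b), apply both theorems.
\end{IEEEproof}

Theorem \ref{thm:lower} concerns a restricted class of estimators. Such bounds are a standard form of evidence for computational hardness \cite{schramm2022}, but they do not exclude all polynomial-time algorithms, and exceptions are known for other problems \cite{jia2026}. The next result shows that the barrier is not caused by a lack of information.

\begin{proposition}\label{prop:identify}
Assume (A1)--(A3), with $\tau=0$, standard Gaussian $A$, and $s\ge C\log n$. Suppose that $m\ge Cs\log^4n$ or $m=n$. With probability $1-O(1/n)$, the data from $N=\lceil C\log n\rceil$ channels determine $\hat f$ on $\Omega$ up to scale and shift.
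\end{proposition}

\subsection{Proof of the Barrier}

In this subsection $G$ denotes $n^{C\delta}$, where $C$ does not depend on $\delta$ and may grow from line to line. We choose $\delta$ small at the end.

\textbf{Relations.} A \emph{class} is an integer $0<k<n/2$ with $k\in\Omega\cup-\Omega$. Consider a tuple of frequencies from $\Omega\cup-\Omega$. Its \emph{character} is the integer vector, indexed by classes, whose $k$-th entry is the number of occurrences of $k$ minus the number of occurrences of $-k$. The product of the gains over the tuple depends only on the character. A \emph{relation} is an integer vector $v$ with $2\sum_kv_kk\equiv0\pmod n$. The character of a zero-sum tuple is a relation; the factor $2$ accounts for the frequency $n/2$.

Let $j_0=\lceil2/\mu\rceil$, so that $m^{j_0/2}\ge n$ and $\gamma_0\coloneqq1-(j_0-1)\mu/2>0$. A relation is \emph{short} if $0<\norm v_1<j_0$. We identify it with a tuple of length $\norm v_1$ having that character. Put
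\[
D'=D+L,\qquad R=\lceil2(D'+2)/\gamma_0\rceil,\qquad R'=D'(1+j_0R).
\]
A rational vector is \emph{null} if it lies in the rational span of at most $R$ short relations. We will treat the phases of null relations as known.

A \emph{configuration} is a sequence of tuples from $\Omega\cup-\Omega$ whose characters are relations. Its \emph{weight} is $m^\nu n^{-\rho}$, where $\nu$ is the number of classes that occur in it and $\rho$ is the rank of its characters.

\begin{lemma}\label{lem:count}
Prescribe the number of tuples and their lengths, with total length $\ell$. The expected number of such configurations of weight at most $Q$ is at most $(8\ell+8)^\ell Q$.
\end{lemma}

The null vectors need not form a subspace, but they do so locally.

\begin{lemma}\label{lem:null}
With probability at least $1-1/n$, the following holds. Every set $\calA$ of at most $D'$ classes lies in a set $\bar\calA$ of at most $R'$ classes with this property: a vector supported on $\calA$ is null if and only if it belongs to the span $Z$ of all short relations supported on $\bar\calA$.
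\end{lemma}

We work on this event. Let $v_0,\dots,v_t$ be the characters of zero-sum tuples of total length at most $D'$. For $I\subseteq\{0,\dots,t\}$, let $\mathfrak m(I)=1$ if $\sum_{i\in I}v_i$ is null, and $\mathfrak m(I)=0$ otherwise. Define the cumulant of these formal moments by
\begin{equation}\label{eq:cum}
\cum(v_0,\dots,v_t)\coloneqq\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\mathfrak m(I),
\end{equation}
where $\pi$ runs over the partitions of $\{0,\dots,t\}$. Its absolute value is at most $(t+1)^{t+1}$. By Lemma \ref{lem:null}, it vanishes unless $\sum_iv_i$ is null.

\begin{lemma}\label{lem:ears}
Suppose that $\cum(v_0,\dots,v_t)\ne0$. If $t\ge1$, then no $v_i$ is null. Moreover, one can append at most $R'$ short relations to the $t+1$ tuples so that the resulting configuration has weight at most
\[
n\prod_j\frac{m^{\ell_j/2}}n,
\]
where the $\ell_j$ are the lengths of all its tuples.
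\end{lemma}

\textbf{A lower bound on second moments.} The last lemma is the only place where noise or Gaussian amplitudes are used. Let $\tau_0=\tau$ in the noisy case, and $\tau_0^2=1/(2D^2)$ in the noiseless case.

\begin{lemma}\label{lem:fock}
Every polynomial $q$ of degree at most $D$ in the variables $\xi_i(k)$ satisfies
\[
\bbE|q(\xi)|^2\ge\sum_\alpha\frac{\tau_0^{2|\alpha|}}{\alpha!}\bigl|\bbE\,\partial^\alpha q(\xi)\bigr|^2 .
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Fix $b\in\calT_L$, and let $v_0$ be the character of $-b$. Decompose a polynomial $p$ according to the characters of its monomials. Different characters are orthogonal under the random gains, and only the character $-v_0$ correlates with $\Phi_b$. Hence
\[
\Corr_D(b)=\sup_q\frac{|\bbE q(\xi)|}{\sqrt{\bbE|q(\xi)|^2}},
\]
where $q$ has degree at most $D$ and all its monomials have character $-v_0$.

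A \emph{clause} is a pair $(i,\mathbf k)$, where $i\in[N]$ and $\mathbf k$ is a zero-sum tuple from $\Omega\cup-\Omega$, of some length $j\ge1$. Attach to it the term $(\lambda_j/j!)\,\mathsf z_{i,k_1}\cdots\mathsf z_{i,k_j}$ in formal variables $\mathsf z_{i,k}$. By \eqref{eq:cumulant}, the sum $K(\mathsf z)$ of these terms is the cumulant generating series of $\xi$. Thus $\bbE q(\xi)=[e^{K(\partial)}q](0)$ for every polynomial $q$. Define
\[
u(\mathsf z)\coloneqq\sum_{t\ge0}\frac1{t!}\sum\cum(v_0,v_1,\dots,v_t)\,K_1(\mathsf z)\cdots K_t(\mathsf z).
\]
The inner sum is over lists of $t$ clauses of total length at most $D$, with characters $v_1,\dots,v_t$ and terms $K_1,\dots,K_t$.

We claim that $ue^K$ and $e^K$ have the same terms of character $-v_0$ and degree at most $D$. A list contributes $K_1\cdots K_t/t!$ to $e^K$. It contributes the same quantity to $ue^K$, multiplied by $\sum_{I\subseteq[t]}\cum(v_0,(v_i)_{i\in I})$. If $v_0+\dots+v_t=0$, the moment-cumulant recursion gives
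\[
1=\mathfrak m(\{0,\dots,t\})=\sum_{I\subseteq[t]}\cum\bigl(v_0,(v_i)_{i\in I}\bigr)\,\mathfrak m([t]\setminus I).
\]
Whenever a cumulant here is nonzero, $v_0+\sum_{i\in I}v_i$ is null. Its negative is then null too, so $\mathfrak m([t]\setminus I)=1$. The multiplier is therefore $1$, and the claim follows.

Write $u=\sum_\alpha u_\alpha\mathsf z^\alpha$. For $q$ of character $-v_0$, the claim gives
\[
\bbE q(\xi)=[u(\partial)e^{K(\partial)}q](0)=\sum_\alpha u_\alpha\,\bbE\,\partial^\alpha q(\xi).
\]
By the Cauchy-Schwarz inequality and Lemma \ref{lem:fock},
\[
\Corr_D(b)^2\le\sum_\alpha\tau_0^{-2|\alpha|}\alpha!\,|u_\alpha|^2 .
\]
A monomial of degree $d$ comes from at most $2^dd!$ lists. Apply the Cauchy-Schwarz inequality to each $u_\alpha$, and sum over the channel indices. Since $|\kappa_j|\le(CD)^{2j}$ for $j\le D$, we obtain
\begin{equation}\label{eq:corr}
\Corr_D(b)^2\le\sum_{t\ge0}\ \sum_{\mathbf k_1,\dots,\mathbf k_t}\ \prod_{i=1}^tG^{\ell_i}Ns^{2-\ell_i}.
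\end{equation}
Here the $\mathbf k_i$ are zero-sum tuples of lengths $\ell_i$, with $\sum_i\ell_i\le D$, $\kappa_{\ell_i}\ne0$, and $\cum(v_0,\dots,v_t)\ne0$.

By Lemma \ref{lem:ears}, none of $v_1,\dots,v_t$ is null, so $\ell_i\ge j_0$. Zero-sum tuples of length $1$ or $2$ have character zero, so also $\ell_i\ge3$. The hypothesis on the cumulants now forces $\ell_i\ge r$.

Sum \eqref{eq:corr} over $b$, and extend each sequence $(-b,\mathbf k_1,\dots,\mathbf k_t)$ to the configuration of Lemma \ref{lem:ears}. Its total length is at most $D'+j_0R'\le G$. Lemma \ref{lem:count} bounds the expectation of $\sum_b\Corr_D(b)^2$, restricted to the event of Lemma \ref{lem:null}, by
\[
G^Lm^{L/2}\ \sum_{t\ge0}\biggl(\frac{Ns^2}n\sum_{\ell\ge r}\Bigl(\frac{G\sqrt m}s\Bigr)^\ell\biggr)^t\ \sum_{t'\ge0}\biggl(\sum_{1\le\ell<j_0}\frac{G^\ell m^{\ell/2}}n\biggr)^{t'} .
\]
For small $\delta$, the first ratio is at most $2G^rN/N_r\le1/2$, and the second is at most $CG^{j_0}n^{-\gamma_0}\le1/2$. The expectation is thus at most $4G^Lm^{L/2}$.

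Finally, $|\calT_L|\ge(m-1)^L/n$ by the Cauchy-Schwarz inequality, because $L$ is even and $\Gamma=-\Gamma$. Since $L\mu/2>1$, the expected average is at most $CG^Ln^{1-L\mu/2}\le n^{-3\delta}$ for small $\delta$. Markov's inequality completes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Invertibility of the filter is not needed for efficient MSBD. A random set of $n^{\Omega(1)}$ frequencies suffices, at any sparsity that compressed sensing can handle up to logarithmic factors. The cost of not knowing the filter is paid in channels. It is given by \eqref{eq:Nr}, and among low-degree polynomials its exponent is optimal.

Several questions remain. The running time is polynomial but has a large exponent, and we make no claim of practical performance. Our proofs use the randomness of $\Omega$, so they cover neither a low-pass band nor subsampling in space. The lower bound does not cover noiseless discrete amplitudes, and we have not located the threshold on the boundaries $\sigma=\mu/2$ and $r\mu=2$.

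\appendices

\section{Proofs for Section \ref{sec:upper}}

\begin{IEEEproof}[Proof of Lemma \ref{lem:graph}]
We first record two properties of an uncut tube.

\emph{Every edge cut has at least $r$ edges.} If a vertex set $U$ separates the poles, then every rail crosses the cut. Otherwise we may assume that $U$ contains no pole. If $U$ consists of hubs, each of them contributes $r$ edges. If not, some level has $j\ge1$ rail vertices in $U$, and each of their rails crosses the cut at least twice. This suffices if $j=r$. If $j<r$, each of the $r-2$ hubs of that level has neighbors on both sides, and gives one more crossing edge.

\emph{There is no cut vertex.} After one vertex is removed, every remaining rail vertex is still joined to a pole. If both poles remain, an intact rail joins them. Every remaining hub keeps a neighbor. The same argument applies to $H$, whose hubs have at least $r-1\ge2$ neighbors.

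Now consider a tube in which exactly one edge $e^*$ has been cut. We prove \eqref{eq:graph} for it with $\Delta=0$. If deleting $F\cup\{e^*\}$ leaves $c'\ge2$ components, then $rc'\le2(|F|+1)$, so $c'-1\le2|F|/r$. Splitting adds at most $P$ components. This is the first inequality.

For the second, suppose first that all $p_v=1$. Since $e^*$ is not a bridge, $X\le|F|$. Otherwise, perform the splits in the uncut tube, and let $c'$ be the number of components. If $c'\ge2$, each component contains a piece of a split vertex. It must contain at least two such pieces, since a lone piece would make its vertex a cut vertex. So $c'\le\frac12\sum_{v\in W}p_v=(P+|W|)/2$, and this also holds if $c'=1$. Deleting $e^*$ and $F$ adds at most $1+|F|$ components. This is the second inequality.

The graph $H$ has $L/2$ cut edges, and each additional cut adds at most one component. This proves \eqref{eq:graph} with $\Delta=L/2$.

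Suppose finally that $|F|+|W|<\ell_0$. Between any two consecutive cut edges there is a level with no vertex in $W$ and no hub edge in $F$. Choose one such level in each gap and contract it to a vertex. Each chosen level is connected and untouched, so $X$ does not change. The result is a chain of tubes glued at unsplit poles, each with one cut edge. The quantities $X$, $|F|$, $|W|$ and $P$ are additive along the chain, which gives \eqref{eq:graph} with $\Delta=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:variance}]
\emph{The mean.} For a proper flow, \eqref{eq:cumulant} shows that the product of the $\xi_i(k_h)$ at a vertex has mean $\lambda_r$. A uniform assignment is a flow with probability $n^{1-|V|}$.

Take a uniform flow, a vertex $v$, and a nonempty proper subset of its half-edges. If the subset or its complement is a single leg, then its sum is some $\pm b_j\ne0$. Otherwise both contain a half of an edge. Since $H-v$ is connected, some cycle enters $v$ through the subset and leaves through the complement. Adding multiples of this cycle shows that the sum over the subset is uniform on $\bbZ_n$. So the flow is proper with probability at least $1-2^r|V|/n$. As $\zeta\ge1/n$ by \eqref{eq:MB}, the mean of $T_b^\circ$ is real and
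\begin{equation}\label{eq:mean}
\lambda_r^{-|V|}\,\bbE T_b^\circ\ge1-C\zeta\log n .
\end{equation}

\emph{The second moment.} Expand $|T_b^\circ|^2$ over pairs $j,j'\in[M]^E$, with assignments $k,k'$. The factors $g$ contribute at most $(1+\zeta)^{2r|V|}\le1+C\zeta\log n$, and we omit them. Let $F=\{e:j_e=j'_e\}$. A given $F$ accounts for a fraction at most $M^{-|F|}$ of the pairs. Given $F$, the pair $(k,k')$ is uniform among the $n^{2|E|-|F|}$ pairs of assignments that agree on $F$.

Fix proper flows $k,k'$ and a vertex $v$. There are two copies of the half-edges at $v$, carrying the values $k_h$ and $-k'_h$. A zero-sum block inside one copy must be that whole copy. So the expectation over the batch $\calI_v$ equals
\[
\lambda_r^2+\frac1B\sum_\pi\ \prod_{\beta\in\pi}\lambda_{|\beta|}\,\mathbf 1\{\beta\text{ has sum zero}\},
\]
where $\pi$ runs over the partitions of the $2r$ half-edges in which every block meets both copies. Such a partition has $p\le r$ blocks, and
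\[
\prod_{\beta\in\pi}|\lambda_{|\beta|}|\le Cs^{p-r}\le Cs^{p-2}\lambda_r^2 .
\]

Expand the product over the vertices. A term is specified by $F$, by the set $W$ of vertices at which a partition is chosen, and by these partitions, with $p_v$ blocks at $v$. We count the pairs $(k,k')$ that contribute to it. There are at most $n^{|E|-|V|+1}$ choices of $k$. Split each $v\in W$ into the $p_v$ pieces that its partition induces on the second copy, and delete $F$. Given $k$, the values of $k'$ on $F$ and on the legs are fixed, and so is its sum at every vertex of the split graph. The number of choices of $k'$ is therefore at most $n$ raised to the cycle rank of that graph. In the notation of Lemma \ref{lem:graph}, this is
\[
n^{(|E|-|F|)-(|V|+P)+(X+1)} .
\]
Including the prefactor $n^{2|V|-2}$, the term divided by $\lambda_r^{2|V|}$ is at most
\begin{equation}\label{eq:term}
M^{-|F|}\,n^{X-P}\,s^{P-|W|}\,(C/B)^{|W|}.
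\end{equation}

Write $\zeta M=n^{\mu_0}$, $s=n^\sigma$ and $\zeta B=n^{\beta_0}$. Then $2/r\le\mu_0\le1$ and $\beta_0\ge\max\{0,\,1+(r-2)\sigma-r\mu_0/2\}$. Let
\[
\alpha=\min\Bigl\{2\sigma,\ \frac{r\mu_0-2}{r-2}\Bigr\}\in[0,1].
\]
Average the two inequalities in \eqref{eq:graph} with weights $1-\alpha$ and $\alpha$. Since $(1-\alpha)2/r+\alpha\le\mu_0$, this gives
\[
X\le\mu_0|F|+P-\tfrac\alpha2(P-|W|)+\Delta .
\]
We have $P-|W|\le(r-2)|W|$ and $0\le(\sigma-\alpha/2)(r-2)\le\beta_0$. Consequently
\[
X-P+\sigma(P-|W|)\le\mu_0|F|+\beta_0|W|+\Delta ,
\]
and \eqref{eq:term} is at most $\zeta^{|F|}(C\zeta)^{|W|}n^\Delta$. By the choice of $\ell_0$, we always have $n^\Delta\le2^{|F|+|W|}$. There are boundedly many partitions at each vertex. Summing over all terms and restoring the factors $g$,
\[
\lambda_r^{-2|V|}\,\bbE|T_b^\circ|^2\le(1+C\zeta\log n)(1+2\zeta)^{|E|}(1+C\zeta)^{|V|}\le1+C\zeta\log n .
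\]
Together with \eqref{eq:mean}, this proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:integrate}]
The proof combines phase unwrapping with the classical averaging of an approximate cocycle \cite{kazhdan1982}. Let $\varphi(k)\in\bbR/\bbZ$ be the angle of $\phi(k)$, so that $\varphi(-k)=-\varphi(k)$. By dynamic programming, choose for each $d\in\bbZ_n$ a tuple $I_d\in\Gamma^{2r}$ with sum $d$. Let $\psi(d)$ be the sum of $\varphi$ over $I_d$. Querying $(I_d,I_e,-I_{d+e})$ gives
\[
c(d,e)=\psi(d)+\psi(e)-\psi(d+e)+\err(d,e)\pmod1,
\]
with real errors satisfying $|\err(d,e)|\le\eta$.

Choose $\beta$ with $n\beta=\sum_ec(1,e)$ in $\bbR/\bbZ$. Then $\beta=\psi(1)+t/n+\frac1n\sum_e\err(1,e)$ for some integer $t$. Define $\psi'(0)=0$ and $\psi'(e+1)=\psi'(e)+\beta-c(1,e)$. Then
\[
\psi'(e)=\psi(e)+te/n+\rho(e)\pmod1,
\]
where $\rho$ is a real function with increments $\rho(e+1)-\rho(e)=\frac1n\sum_{e'}\err(1,e')-\err(1,e)$. These increments are at most $2\eta$ in absolute value. They sum to zero, so $\rho$ is $n$-periodic.

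For each $d$, we can compute
\[
\psi'(d)+\psi'(e)-\psi'(d+e)-c(d,e)=\rho(d)+\rho(e)-\rho(d+e)-\err(d,e)\pmod1 .
\]
As a real sequence in $e$, the right-hand side has increments at most $6\eta<1/2$ in absolute value. It is therefore determined up to an additive integer. Its average over $e\in\bbZ_n$ is within $\eta$ of $\rho(d)$. Subtracting this average from $\psi'(d)$ gives $\psi(d)+td/n$ with error at most $\eta$.

Fix $k_0\in\Gamma$. For $k\in\Gamma$, query $(k,k_0,-I_{k+k_0})$, padded to length $6r$ with pairs $(k_0,-k_0)$. Adding the estimate for $d=k+k_0$ gives
\[
\bigl(\varphi(k)+tk/n\bigr)+\bigl(\varphi(k_0)+tk_0/n\bigr)
\]
with error at most $2\eta$. Halving this value at $k=k_0$ gives the second bracket with error at most $\eta$, up to an added $1/2$. Subtracting it gives the first bracket with error at most $3\eta$, up to the same added $1/2$, which is the sign.
\end{IEEEproof}

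We use two standard facts below \cite{rudelson2008,candes2006,foucart2013}. First, if $m\ge Cs'\log^4n$, then with probability at least $1-1/n$ the matrix $m^{-1/2}(\omega^{-kt})_{k\in\Omega,\,t\in\bbZ_n}$ has restricted isometry constant at most $1/10$ at order $s'$. Second, suppose that a matrix has restricted isometry constant at most $1/5$ at order $2s'$, and that the measurement error has norm at most $\varepsilon$. Then $\ell_1$ minimization subject to a residual of at most $\varepsilon$ recovers every $s'$-sparse vector with error at most $C\varepsilon$.

\begin{IEEEproof}[Proof of Corollary \ref{cor:channels}]
Absorb the sign and shift of \eqref{eq:accuracy} into the channels. Then $y_i(k)/\tilde f(k)=(1+e_k)\hat x_i(k)$ on $\Omega\setminus\{0\}$, with $|e_k|\le2\epsilon$.

(a) With probability at least $1-1/n$, all channels are $s'$-sparse for $s'=Cs\log n$. Removing the row $k=0$ changes the restricted isometry constant at order $2s'$ by at most $2s'/m$. The measurement error is at most $\epsilon$ times the norm of the calibrated data, and that norm is at most $C\norm{x_i}$ after division by $\sqrt m$. The two facts above give the claim.

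(b) Withhold $C\log n$ channels from Algorithm \ref{alg:main}, so that they are independent of $e$. For such a channel, compute
\[
\frac1m\sum_{k\in\Omega\setminus\{0\}}\frac{y_i(k)}{\tilde f(k)}\,\omega^{kt}=(h\circledast x_i)(t),\qquad h(t)=\frac1m\sum_{k\in\Omega\setminus\{0\}}(1+e_k)\omega^{kt}.
\]
Let $h'$ be $h$ minus the unit impulse at $0$. By \eqref{eq:fourier} and Parseval's identity,
\[
\norm{h'}_\infty\le C\Bigl(\epsilon+\sqrt{\tfrac{\log n}m}\Bigr),\qquad \theta\norm{h'}^2\le\frac{Cs}m\Bigl(1-\frac mn+\epsilon^2+\frac1m\Bigr).
\]
Under either hypothesis on $m$, both $\norm{h'}_\infty\log n$ and $\theta\norm{h'}^2\log n$ are below a small constant. Let $x_i^\circ$ be $x_i$ with $\theta\,\bbE A$ subtracted from each entry. The entries of $h$ sum to zero, so $h\circledast x_i=x_i^\circ+h'\circledast x_i^\circ$. By Bernstein's inequality, $\norm{h'\circledast x_i^\circ}_\infty<1/6$ except with probability $1/(nN)$. Since $|\theta\,\bbE A|\le1/3$, rounding the real part of $h\circledast x_i$ returns $x_i$.

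Each $\xi_i(k)$ has variance at least $2/3$ and a bounded fourth central moment. It is therefore nonzero with probability at least $c$. So with probability at least $1-1/n$, every $k\in\Omega$ has a withheld channel with $\hat x_i(k)\ne0$, and then $\hat f(k)=y_i(k)/\hat x_i(k)$ exactly. Repeating the rounding with these exact gains, for which $e=0$, recovers all the other channels.
\end{IEEEproof}

\section{Proofs for Section \ref{sec:lower}}

\begin{IEEEproof}[Proof of Lemma \ref{lem:count}]
The \emph{pattern} of a configuration records, for each entry, either the value $0$ or $n/2$, or a sign and an abstract label of its class. There are at most $(2\ell+2)^\ell$ patterns, and the pattern determines $\nu$ and $\rho$.

For a given pattern, the values of the $\nu$ labels solve a linear system modulo $n$. Its integer matrix has rank $\rho$, and its rows have $\ell_1$ norms at most $2\ell_j$. Choose a nonsingular $\rho\times\rho$ submatrix and fix the other $\nu-\rho$ unknowns. The number of solutions is then at most the absolute value of the determinant, which is at most $\prod_j2\ell_j\le2^\ell$. So there are at most $2^\ell n^{\nu-\rho}$ solutions. Any $\nu$ distinct integers in $(0,n/2)$ are all classes with probability at most $(2m/n)^\nu$. Each pattern thus has at most $4^\ell m^\nu n^{-\rho}$ realizations in expectation.
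\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:null}]
Suppose that a vector with at most $D'$ nonzero entries lies in the span of at most $R'$ short relations, but is not null. A shortest representation of it uses $t$ independent short relations, where $R<t\le R'$, and all coefficients are nonzero. Every class that occurs in these relations but is outside the support of the vector must occur at least twice. The relations therefore form a configuration with $\nu\le D'+t(j_0-1)/2$ and $\rho=t$. By Lemma \ref{lem:count}, for small $\delta$ the probability that one exists is at most
\[
\sum_{t>R}m^{D'}\Bigl(\frac{Gm^{(j_0-1)/2}}n\Bigr)^t\le\sum_{t>R}n^{D'-\gamma_0t/2}\le\frac1n .
\]

Assume that none exists, and fix $\calA$. Choose at most $D'$ null vectors supported on $\calA$ that span all such vectors. Represent each by at most $R$ short relations, and let $\bar\calA$ be the union of $\calA$ with their supports. Then $|\bar\calA|\le R'$, and every null vector supported on $\calA$ lies in $Z$. Conversely, $Z$ is spanned by at most $|\bar\calA|\le R'$ short relations. So every vector of $Z$ supported on $\calA$ is null.
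\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:ears}]
Let $\calA$ be the set of classes that occur in the tuples, and take $\bar\calA$ and $Z$ from Lemma \ref{lem:null}. Fix a basis of $Z$ consisting of short relations. For $U\subseteq\{0,\dots,t\}$, let $\langle U\rangle$ be the span of $\{v_i:i\in U\}$ modulo $Z$.

If $\langle U\rangle\cap\langle U^c\rangle=0$ for some nonempty proper subset $U$, then $\mathfrak m(I)=\mathfrak m(I\cap U)\,\mathfrak m(I\cap U^c)$ for all $I$. The cumulant \eqref{eq:cum} would then vanish. So these intersections are all nonzero. In particular, no $v_i$ is null if $t\ge1$.

We partition $\{0,\dots,t\}$ into \emph{ears} $Q_1,\dots,Q_g$, as in the ear decomposition of a connected matroid \cite{coullard1996}. Since $\sum_iv_i\in Z$, there is a minimal set $Q_1$ that is dependent modulo $Z$. Given the union $U$ of the earlier ears, let the next ear be a minimal $Q\subseteq U^c$ with $\langle Q\rangle\cap\langle U\rangle\ne0$. By minimality, $Q$ is independent modulo $Z$, and a nonzero vector of the intersection has a nonzero coefficient on every element of $Q$. Hence the intersection is one-dimensional. Every ear therefore raises the rank modulo $Z$ by its size minus one, and the total rank modulo $Z$ is $t+1-g$.

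Lift the dependence of each ear, in order, to an exact identity using the basis of $Z$. Append to the ear those basis relations that appear in the identity and were not appended before. Call the tuples of the ear and its appended relations its \emph{items}. Call a class \emph{new} if it occurs in these items but in no item of an earlier ear. The identity says that some combination of the characters of the items, with nonzero coefficients $\alpha$, vanishes on all new classes.

Give each occurrence of $\pm k$ in an item the signed coefficient $\pm\alpha$. For a new class, the signed coefficients of its occurrences sum to zero, so it has at least two occurrences. Let $\ell_Q$ be the total length of the items, and let $\nu_Q$ be the number of new classes. We have shown that $\ell_Q\ge2\nu_Q$. For every ear after the first, we claim that
\begin{equation}\label{eq:ear}
\ell_Q-2\nu_Q\ge j_0 .
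\end{equation}

Let $\alpha_0$ be the least value of $|\alpha|$ among the tuples of $Q$. Let $\chi$ be the sum of $\mathrm{sign}(\alpha)$ times the character, over all items with $|\alpha|\ge\alpha_0$. Then $\chi$ is a relation supported on $\bar\calA$. Modulo $Z$ it equals $\sum_{i\in Q}\pm v_i$, which is nonzero because $Q$ is independent. So $\chi$ is neither zero nor short, and $\norm\chi_1\ge j_0$.

Now consider a new class $k$ with $p$ occurrences. We show that $|\chi_k|\le p-2$. This is clear if no occurrence is counted in $\chi$, or if the counted occurrences have signed coefficients of both signs. Otherwise they all have the same sign, and must be balanced by uncounted occurrences, each of strictly smaller modulus. There are then at least two uncounted occurrences, and again $|\chi_k|\le p-2$. For any other class, $|\chi_k|$ is at most its number of occurrences in the items. Summing over the classes gives $\norm\chi_1\le\ell_Q-2\nu_Q$, which proves \eqref{eq:ear}.

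Let $t'\le R'$ be the number of appended relations, and let $\ell$ be the total length of the configuration. Summing over the ears gives $\nu\le(\ell-(g-1)j_0)/2$. The appended relations are independent and lie in $Z$, so $\rho\ge t'+t+1-g$. Hence
\[
m^\nu n^{-\rho}\le n\cdot\frac{m^{\ell/2}}{n^{t+1+t'}}\Bigl(\frac n{m^{j_0/2}}\Bigr)^{g-1}\le n\prod_j\frac{m^{\ell_j/2}}n .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:fock}]
The vector $\xi_i$ is the image of $w_i/\sqrt\theta$ under a unitary map. For each $d$, the sum $\sum_{|\alpha|=d}|\bbE\,\partial^\alpha q|^2/\alpha!$ is the squared Frobenius norm of the tensor $\bbE\nabla^dq$, divided by $d!$. It is therefore unitarily invariant. So we may work in the independent coordinates of the vectors $w_i/\sqrt\theta$.

In the noisy case these coordinates are $x/\sqrt\theta+\tau z$. Jensen's inequality gives $\bbE|q|^2\ge\bbE_z|\bbE_xq|^2$, and the Hermite expansion in $z$ turns the right-hand side into the stated sum. This is the argument of \cite{schramm2022}.

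In the noiseless case, first let $q$ be a polynomial in one coordinate $X$, and put $p(u)=q(u/\sqrt\theta)$. Let $Y$ be standard Gaussian and $v=\Var\,p(Y)$. Then $\Var\,q(X)\ge\theta v$. For $j\ge1$, the Hermite expansion gives $\bbE|p^{(j)}(Y)|^2\le D^jv$. The orthonormal Hermite polynomials have absolute value at most $1$ at the origin, so $|p^{(j)}(0)|^2\le D^{j+1}v$. It follows that
\[
|\bbE q^{(j)}(X)|^2\le\theta^jD^{j+1}v\le D^{2j}\,\Var\,q(X).
\]
Multiplying by $\tau_0^{2j}/j!\le(2D^2)^{-j}$ and summing over $j\ge1$ proves the lemma in one variable. Both sides are positive semidefinite Hermitian forms on the polynomials of degree at most $D$. The order between such forms is preserved by tensor products, which gives the general case.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:identify}]
Let $d_u=(\omega^{-ku})_{k\in\Omega}$, and let $\mathcal D_T=\spn\{d_u:u\in T\}$. By restricted isometry, or trivially if $m=n$, we may assume that any set of at most $4s$ of the vectors $d_u$ is independent. Let $S_i=\supp(x_i)$, and pick $u_i\in S_i$ uniformly. With probability $1-O(1/n)$,
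\[
1\le|S_i|\le2s\ \text{ for all }i,\qquad\bigcap_{i<N}(S_i-u_i)=\{0\},\qquad S_N+u\ne S_N\ \text{ for all }u\ne0 .
\]
Indeed, given the sizes of the supports, a fixed nonzero point lies in each $S_i-u_i$ independently with probability at most $2/3$. Also, $S_N+u=S_N$ requires agreement on at least $n/3$ disjoint pairs of positions, which has probability at most $e^{-s/3}$. Condition on the supports.

We use one observation. If $e\odot d_u\in\mathcal D_T$ with $|T|\le2s$, then $e=\sum_tv(t)d_t$ with $\supp(v)\subseteq T-u$, and $v$ is the unique $2s$-sparse representation of $e$.

For sets $T_1,\dots,T_{N-1}$, consider the space of $g\in\bbC^\Omega$ with $g\odot y_i\in\mathcal D_{T_i}$ for all $i<N$. If this space is a line, call it a \emph{candidate}. There are finitely many candidates, and they do not depend on $x_N$. For $T_i=S_i$, the space contains $1/\hat f$. If each $x_i$ is replaced by the unit impulse at $u_i$, the observation applied to $e=g\odot\hat f$ shows that the space is a line. The rank of a linear system is maximal at almost all values of its polynomial parameters. So $1/\hat f$ almost surely spans a candidate.

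Among the candidates, select one for which $g\odot y_N$ lies in some $\mathcal D_T$ with $|T|$ least. Then $|T|\le|S_N|$. For fixed $g$ and $T$, the vectors $x_N\in\bbR^{S_N}$ with $g\odot y_N\in\mathcal D_T$ form a subspace, and a proper subspace has probability zero. So almost surely $e\odot d_u\in\mathcal D_T$ for all $u\in S_N$, where $e=g\odot\hat f\ne0$. The observation gives $\supp(v)+S_N\subseteq T$. Since $S_N$ has no nonzero period, $v$ has exactly one nonzero entry. Thus $1/g$ is $\hat f$ up to scale and shift.
\end{IEEEproof}

\end{document}
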